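\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\title{Automatic and Definable Partial Involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\par\noindent\textsc{Proof}\ \ }{\hfill$\Box$\par\medskip}

\newcommand{\eps}{\varepsilon}
\newcommand{\lr}{\leftrightarrow}
\newcommand{\bang}{{!}}
\newcommand{\den}[1]{[\![#1]\!]}
\newcommand{\tup}[1]{\langle #1\rangle}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\II}{\mathbf{I}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\WW}{\mathbf{W}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\hyp}{\mathrm{hyp}}
\newcommand{\rl}[1]{\textup{(#1)}}

\begin{document}
\maketitle

\begin{abstract}
Abramsky compiled combinator terms into reversible pattern-matching automata and proved this model universal. He asked which partial involutions the automata compute, and which of them are denoted by terms. We answer the first question completely: they are all the computable partial involutions, and each has the form $g\cdot\II$ with $g$ given by finitely many rules. The second question has been answered for terms without replication. We answer it for all terms, up to entries of the involution which no play can reach. The reachable parts of denotations are exactly the reachable parts of the axiom linkings of computable derivations in a cut-free calculus, and they are themselves denotations. Being such a part is decidable for finitely described involutions. For involutions given by automata, being a denotation is $\Sigma^0_3$-complete, so no effective test on finite portions can characterize it.
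\end{abstract}

\section{Introduction}

Reversible machines are hard to program by hand, so it matters what can be compiled into them. Abramsky \cite{Abr05} showed that the compilation can be compositional. His machines, the \emph{biorthogonal automata}, are finite sets of pattern-matching rules which can be run in either direction. The partial involutions they compute form an affine combinatory algebra $\mathcal S$, so every term of Linear Combinatory Logic denotes an element of $\mathcal S$. He deduced that the model is universal, in the sense that termination is $\Sigma^0_1$-complete.

This leaves open which functions the automata compute, and which of these the compiler produces. Indeed \cite{Abr05} closes by asking for a characterization of $\mathcal S$, or else of the denotations of terms. We take up both problems. The first has a simple answer: computability is the only constraint.

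For the second we distinguish two kinds of entry in an involution. One reads a result out of a compiled program by a sequence of queries, each concerning an argument revealed by an earlier answer. We call the entries reachable in this way \emph{live}. The other, \emph{dead}, entries are left behind by discarded subterms, and have no effect on the live entries in any context. We determine exactly which live parts occur. This decides definability for every involution without dead entries. We do not characterize the possible sets of dead entries, and to that extent the second problem remains open.

\subsection*{Related Work}

The closest work is that of Ciaffaglione, Honsell, Lenisa and Scagnetto \cite{CHLS,HLS}. They characterize the denotations of $\mathbf{BCK}$-terms, dead entries included, by means of principal types. That fragment has neither replication nor recursion, and its denotations are all finitely describable. For terms with replication, \cite{CDHLS} states a correspondence between the involution of a term and its principal intersection type. There are also definability theorems in neighbouring settings: for B\"ohm trees \cite[\S10.1]{Bar}, for innocent strategies \cite{KNO}, and for typed models built over partial involutions \cite{AL}.

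Our contributions are as follows.
\begin{itemize}
\item Theorem~\ref{thm:auto} replaces universality by an exact description of what the automata compute. The method is the uncomputation of Lecerf and Bennett \cite{Lec,Ben}. Corresponding results are known for reversible Turing machines \cite{AG}, for involutory Turing machines \cite{Nak}, and for a reversible functional language \cite{CLV}.
\item Theorem~\ref{thm:main}, our main result, characterizes the live parts of the denotations of arbitrary terms. The calculus used is the cut-free sequent calculus of affine logic \cite{Gir87}, with addresses in place of formulas and three further rules for deferred values.
\item Theorems~\ref{thm:finite} and~\ref{thm:sigma} show that the criterion is decidable for finite descriptions, and that in general its quantifier over computable derivations cannot be removed.
\end{itemize}
We use several standard tools. Plays obey the justification condition of game semantics \cite{HO,AJM}. Terms are run on the token machine of the Geometry of Interaction \cite{Gir89,DR,Mac}. The evaluator of Section~8 is a form of call-by-need \cite{Lau}.

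\section{The Computational Model}

We recall the setting of \cite{Abr05}. Let $T$ be the set of ground terms over a constant $\eps$, unary symbols $l,r$ and a binary symbol $p$. We call its elements \emph{moves}, and write $lt$, $rt$, $[u]t$ for $l(t)$, $r(t)$, $p(u,t)$. A term is \emph{linear} if no variable is repeated in it.

An \emph{automaton} has finitely many states, and finitely many rules $(q,s)\to(s',q')$ in which the variables of $s'$ occur in $s$. A rule applies in state $q$ when $s$ matches the whole of the current term. No rule enters the initial state $q_\iota$ or leaves the final state $q_f$. The automaton is \emph{orthogonal} if its left-hand sides are linear and those at a common state have no common instance. It is \emph{biorthogonal} if, in addition, reversing all the rules gives an orthogonal automaton. Let $\mathcal R$ be the set of partial injections computed by biorthogonal automata, $\mathcal P$ the set of partial involutions on $T$, and $\mathcal S=\mathcal R\cap\mathcal P$. An involution is \emph{finitely describable} if it consists of the ground instances of finitely many rules $s\lr s'$, where $s,s'$ are linear terms in the same variables.

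Writing $f_{ij}=\{(t,t')\mid(it,jt')\in f\}$, application and replication are
\[
f\cdot g=f_{rr}\cup f_{rl};g;(f_{ll};g)^*;f_{lr},\qquad
\bang f=\{([u]t,[u]t')\mid u\in T,\ (t,t')\in f\}.
\]
Both preserve unions of increasing chains, and $\mathcal P$ and $\mathcal S$ are closed under them.

An \emph{address} is a finite word in the letters $l$, $r$, $[u]$, where the \emph{tag} $u$ is a term which may contain variables. The empty address is written $o$. An address is \emph{positive} or \emph{negative} according as the number of its letters $l$, outside brackets, is even or odd. We use $a$ for negative and $b$ for positive addresses. A ground address $w$ is a \emph{prefix} of the move $t$ if $t=wt'$ for some $t'$. The \emph{link} $a\lr b$, with \emph{sides} $a$ and $b$, is the set of ground instances of the rule $ax\lr bx$. The combinators are the following unions of links.
\[
\begin{array}{ll@{\qquad}ll}
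\II: & l\lr r & \BB: & lr\lr rrr,\quad rlr\lr ll,\quad rrl\lr rll\\
\KK: & l\lr rr & \CC: & lrr\lr rrr,\quad rrl\lr ll,\quad rl\lr lrl\\
\DD: & l[\eps]\lr r & \FF: & l[y]r\lr rr[y],\quad rl[y]\lr l[y]l\\
\delta: & l[p(y,z)]\lr r[y][z] & \WW: & lrr\lr rr,\quad rl[ly]\lr ll[y],\quad rl[ry]\lr lrl[y]
\end{array}
\]
The \emph{arity} of $\II,\DD,\delta$ is 1, that of $\KK,\FF,\WW$ is 2, and that of $\BB,\CC$ is 3. A \emph{denotation} is the value of a closed term built from these constants by application and replication.

We shall use two facts recalled in \cite[\S\S3--5]{Abr05}; see also \cite{AHS}. With $f\cdot_s g=f\cdot\bang g$, the set $\mathcal P$ is a standard combinatory algebra whose combinators are denotations. In such an algebra every computable function is represented on the numerals $\bar n$.

\section{The Automatic Universe}

Write $\tup{x,y}$ for $p(x,y)$ and $\tup{x,y,z}$ for $p(x,p(y,z))$. The class $\mathcal R$ is closed under converse. It is closed under composition, by identifying a final state with an initial one. It is also closed under replication, which lets a map act on the second component of a pair.

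\begin{lemma}\label{lem:hat}
If $f$ is a computable partial function on $T$, then the map $\hat f:t\mapsto\tup{f(t),t}$ is in $\mathcal R$.
\end{lemma}
\begin{proof}
An orthogonal automaton with linear right-hand sides can maintain several stacks, coded as lists. Using a stack of pending subterms, it can write out its input in Polish notation. Using two stacks, it can run a Turing machine on the result. Using a stack of completed subterms, it can parse the output. So some such automaton computes $f$.

Replace its $i$th rule $(q,s)\to(s',q')$ by
\[
(q,\tup{c,s})\to(\tup{\tup{l^i\eps,e_i,c},s'},q'),
\]
where $e_i$ lists the variables of $s$ missing from $s'$. The result is biorthogonal. Preceding it by $x\mapsto\tup{\eps,x}$, we obtain a map $t\mapsto\tup{H(t),f(t)}$ in $\mathcal R$ with the same domain as $f$.

Next consider these rules, where $i\in\{l,r\}$:
\[
\begin{array}{rcl}
(q_\iota,x)&\to&(\tup{\eps,x},{\downarrow})\\
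({\downarrow},\tup{c,\eps})&\to&(\tup{c,\eps,\eps},{\uparrow})\\
({\downarrow},\tup{c,ix})&\to&(\tup{ic,x},{\downarrow})\\
({\downarrow},\tup{c,\tup{x,y}})&\to&(\tup{\tup{c,ly},x},{\downarrow})\\
({\uparrow},\tup{ic,x,x'})&\to&(\tup{c,ix,ix'},{\uparrow})\\
({\uparrow},\tup{\tup{c,ly},x,x'})&\to&(\tup{\tup{c,r\tup{x,x'}},y},{\downarrow})\\
({\uparrow},\tup{\tup{c,r\tup{x,x'}},y,y'})&\to&(\tup{c,\tup{x,y},\tup{x',y'}},{\uparrow})\\
({\uparrow},\tup{\eps,x,x'})&\to&(\tup{x,x'},q_f).
\end{array}
\]
The rules leaving $\downarrow$ differ in the second component, as do those entering $\uparrow$. The rules leaving $\uparrow$ differ in the first, as do those entering $\downarrow$. So the automaton is biorthogonal. By induction on $t$, it passes from $({\downarrow},\tup{c,t})$ to $({\uparrow},\tup{c,t,t})$, and hence computes $t\mapsto\tup{t,t}$. Now $\hat f$ is the composite
\[
t\mapsto\tup{H(t),f(t)}\mapsto\tup{H(t),f(t),f(t)}\mapsto\tup{f(t),H(t),f(t)}\mapsto\tup{f(t),t},
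\]
whose last step is the replication of the converse of the first.
\end{proof}

\begin{theorem}\label{thm:auto}
$\mathcal R$ is the set of computable partial injections on $T$. For $f\in\mathcal P$ the following are equivalent: \textup{(i)} $f\in\mathcal S$; \textup{(ii)} $f$ is computable; \textup{(iii)} $f=g\cdot\II$ for some finitely describable involution $g$. The automaton and $g$ can be found effectively from a program for $f$.
\end{theorem}
\begin{proof}
If $f$ is a computable injection then so is $f^{-1}$. Composing $\hat f$, the swap $\tup{x,y}\mapsto\tup{y,x}$, and the converse of $\widehat{f^{-1}}$ gives $f$. Conversely, everything in $\mathcal R$ is computable, and (iii) clearly implies (ii).

Let $f$ be a computable involution. Take a biorthogonal automaton for $\hat f$, number its states, and write $q{:}s$ for $\tup{l^q\eps,s}$. Let $g$ have the rules
\[
rx\lr lr(q_\iota{:}x),\qquad ll(q_f{:}\tup{x,y})\lr ll(q_f{:}\tup{y,x}),
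\]
together with $ll(q{:}s)\lr lr(q'{:}s')$ for each rule $(q,s)\to(s',q')$. By biorthogonality $g$ is an involution. On input $t$, the dialogue of $g$ with $\II$ runs the automaton forwards. If $f(t)$ is undefined, it never reaches $q_f$. Otherwise it reaches $\tup{f(t),t}$, exchanges the components, and then runs the automaton backwards. Since $\tup{t,f(t)}=\hat f(f(t))$, the output is $f(t)$.
\end{proof}

Thus a single application takes us from the finitely describable involutions to the whole of $\mathcal S$. This sharpens both the universality theorem and the non-closure result of \cite[\S8]{Abr05}.

\section{Live Entries}

A \emph{play} of $f\in\mathcal P$ is a sequence $t_1,f(t_1),\dots,t_n,f(t_n)$ in which every negative prefix of each \emph{query} $t_i$ is a prefix of an earlier move. The procedures for reading out booleans and numerals in \cite[\S7]{Abr05} are plays. The \emph{live part} $f^\circ$ consists of the pairs $(t_i,f(t_i))$ occurring in plays, and their converses. We call $f$ \emph{connected} if $f^\circ=f$. Note that $f^\circ$ is connected, and that $f^\circ\subseteq g\subseteq f$ implies $g^\circ=f^\circ$.

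For example, $\BB(\BB\DD)\FF$ denotes the links
\begin{equation}\label{eq:dead}
l[\eps]r\lr rr,\qquad rl[y]\lr l[y]l.
\end{equation}
The first is live, but the second is live only for $y=\eps$. Its other instances belong to copies which $\DD$ has thrown away.

The next result shows that the dead entries of a subterm cannot be observed in any context.

\begin{proposition}
If $f,g$ are denotations, then $(f\cdot g)^\circ=(f^\circ\cdot g^\circ)^\circ$ and $(\bang f)^\circ=\bang(f^\circ)$.
\end{proposition}
\begin{proof}
Call $f$ \emph{scoped} if, in each play, every positive prefix of a reply $f(t_i)$ is a prefix of an earlier move.

A constant of arity $n$ is scoped. Its first query begins with $r^n$, and the positive prefixes of its negative sides are among the $r^j$ with $j<n$. A query in a negative side is allowed only if that instance of the link has already been used, so the prefixes of the positive side have then been seen. Finally, a positive prefix of the reply which extends a side corresponds to a negative prefix of the query. That prefix has been seen, and so has its image under the link.

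The plays of $\bang f$ are the interleavings of plays of $f$, one for each tag. This gives the second equation, and shows that $\bang f$ is scoped if $f$ is.

Now let $f,g$ be scoped, and follow the executions underlying a play of $f\cdot g$. The moves exchanged with $f$, and those exchanged with $g$, form plays. This holds by induction along the executions: $w$ is negative exactly when $lw$ is positive, so what each of $f,g$ guarantees of its replies is what the other requires of its queries. Hence only $f^\circ$ and $g^\circ$ are consulted, and $f\cdot g$ is scoped.
\end{proof}

\section{Derivations}

Fix a supply of \emph{names} $X$. \emph{Hypotheses} and \emph{goals} are given by
\[
A::=a\mid X[u]\mid\bang y.A,\qquad\gamma::=b\mid X,
\]
where $\bang y$ binds the tag variable $y$. A \emph{finite derivation} is a tree built by the rules of Figure~\ref{fig:rules}, with root $\vdash o$. The order of hypotheses is immaterial. The variable in \rl{box} and the name in \rl{promise} are new. The rule \rl{collect} may be used only if the derivation contains the displayed axiom \rl{keep} for $X$. Each axiom \rl{link} contributes the link $a\lr b$, and the \emph{linking} is the union of these links.

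\begin{figure}[t]
\begin{gather*}
\frac{}{\Gamma\vdash\gamma}\,\rl{stop}\qquad
\frac{}{a\vdash b}\,\rl{link}\qquad
\frac{\Gamma\vdash\gamma}{\Gamma,A\vdash\gamma}\,\rl{weak}\qquad
\frac{\Gamma,bl\vdash br}{\Gamma\vdash b}\,\rl{abs}\\[1.5ex]
\frac{\Gamma\vdash al\qquad\Delta,ar\vdash\gamma}{\Gamma,\Delta,a\vdash\gamma}\,\rl{app}\qquad
\frac{A_1,\dots,A_k\vdash b[y]}{\bang y.A_1,\dots,\bang y.A_k\vdash b}\,\rl{box}\\[1.5ex]
\frac{\Gamma,\bang y.a[y]\vdash\gamma}{\Gamma,a\vdash\gamma}\,\rl{open}\qquad
\frac{\Gamma,A\{\eps/y\}\vdash\gamma}{\Gamma,\bang y.A\vdash\gamma}\,\rl{der}\\[1.5ex]
\frac{\Gamma,\bang y.\bang z.A\{p(y,z)/y\}\vdash\gamma}{\Gamma,\bang y.A\vdash\gamma}\,\rl{dig}\qquad
\frac{\Gamma,\bang y.A\{ly/y\},\bang y.A\{ry/y\}\vdash\gamma}{\Gamma,\bang y.A\vdash\gamma}\,\rl{con}\\[1.5ex]
\frac{\Gamma\vdash X\qquad\Delta,\bang y.X[y]\vdash\gamma}{\Gamma,\Delta\vdash\gamma}\,\rl{promise}\qquad
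\frac{}{\bang y.A_1,\dots,\bang y.A_k\vdash X}\,\rl{keep}\\[1.5ex]
\frac{\Gamma,A_1\{u/y\},\dots,A_k\{u/y\}\vdash\gamma}{\Gamma,X[u]\vdash\gamma}\,\rl{collect}
\end{gather*}
\caption{Derivations ($k\geq0$)}\label{fig:rules}
\end{figure}

For example, reading upwards, \rl{abs}, \rl{open} and \rl{dig} lead from $\vdash o$ to $\bang y.\bang z.l[p(y,z)]\vdash r$. Two uses of \rl{box} and one of \rl{link} then give the linking $\delta$.

The last three rules allow a list of hypotheses to be shared out before it is known. They involve no execution: a name is never applied or linked, and links are read directly from the axioms. The nodes with goal $X$ form a single branch, so $X$ is kept at most once. An induction on nodes, taken depth first from left to right, gives two further facts. The free tag variables at a node are introduced by \rl{box} rules below it. If $X$ occurs in a hypothesis at a node, then the subtree above the left premise of its promise lies to the left of that node, and every \rl{box} below the promise is below the node. In particular, names do not depend on one another cyclically.

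A \emph{computable derivation} is a computable sequence $\pi_0,\pi_1,\dots$ of finite derivations, each obtained from the previous one by expanding some \rl{stop} leaves (possibly none). Its linking is the union of theirs.

\begin{theorem}\label{thm:main}
For a connected partial involution $g$ the following are equivalent:
\begin{enumerate}
\item[\textup{(i)}] $g$ is a denotation;
\item[\textup{(ii)}] $g$ is the live part of a denotation;
\item[\textup{(iii)}] $g$ is the linking of a computable derivation.
\end{enumerate}
\end{theorem}

Clearly (i) implies (ii), and Proposition~\ref{prop:sound} will show that (iii) implies (i). For a denotation $f$, Proposition~\ref{prop:complete} will give a linking $L$ with $f^\circ\subseteq L\subseteq f$. Then $f^\circ=L^\circ$, which is a linking by Proposition~\ref{prop:prune}; so (ii) implies (iii). We begin with the structure of linkings.

\begin{lemma}\label{lem:elim}
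Every finite derivation has the same links as one without promises.
\end{lemma}
\begin{proof}
Take a promise with premises $\Gamma\vdash X$ and $\Delta,\bang y.X[y]\vdash\gamma$. If $X$ is kept, let $\bang y.A_1,\dots,\bang y.A_k$ be the hypotheses of the axiom. Otherwise put $k=0$, and weaken away all hypotheses at the end of the branch with goal $X$.

Throughout the derivation, replace each hypothesis $\bang\vec z.X[u]$ by the list of the $\bang\vec z.A_i\{u/y\}$. Each use of \rl{weak}, \rl{der}, \rl{dig} or \rl{con} on it becomes $k$ uses, and each \rl{collect} for $X$ disappears. The other rules remain valid. Along the branch with goal $X$, add $\Delta$ to the hypotheses and change the goal to $\gamma$. The branch now starts with the conclusion of the promise and ends with its right premise, whose derivation we graft there. This removes one promise.
\end{proof}

The \emph{code} of an address is its Polish notation, with $[u]$ written as $p$ followed by $u$, and with every variable written as $*$. Two addresses are \emph{separated} if their codes agree up to a place where one has $l$ and the other has $r$. Moves lying in them then have $l$ and $r$ at the same tree position.

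\begin{lemma}\label{lem:sep}
In a derivation, the two sides of each link contain the same variables, once each and in the same order. Any two sides, of the same link or of different links, are separated.
\end{lemma}
\begin{proof}
We may assume the derivation finite and without promises. The \emph{stem} of a goal is its code. The stem of $\bang z_1\dots\bang z_k.a$ is the code of $a$ without its last $k$ symbols; by induction these symbols are the bound variables, in order.

Reading upwards, \rl{abs}, \rl{app} and \rl{con} replace a stem $w$ by $wl$ and $wr$. The rules \rl{open} and \rl{dig} replace it by $wp$, and \rl{der} by $w\eps$. The rule \rl{box} appends $p*$ to the goal and $*$ to every hypothesis, for the same variable. No stem is passed to two premises. So the stems form a tree which branches only into $l$ and $r$, and the sides are among its leaves.
\end{proof}

Define the \emph{live links} of a derivation inductively: $a\lr b$ is live if every negative prefix of $b$ is, up to renaming, a prefix of a side of a link already found live.

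\begin{proposition}\label{prop:prune}
If $L$ is the linking of a computable derivation, then $L^\circ$ is the union of its live links, and is again the linking of a computable derivation.
\end{proposition}
\begin{proof}
Take a ground instance $a\lr b$ of a live link. By induction, and since plays can be concatenated, some play has seen all negative prefixes of $b$. For the successive prefixes $w$ of any ground address, extend this play by querying whichever of $aw\eps$, $bw\eps$ has positive address. Thus the whole link lies in $L^\circ$.

Conversely, consider the first query of a play which uses a given link $a\lr b$, and suppose that the links used earlier are live. The query cannot lie in $a$, since an earlier move would then lie in $a$ too. So it lies in $b$. Each negative prefix $b'$ of $b$ has an instance which is a prefix of an earlier move, lying in some side $e$. The sides $e$ and $b$ cannot separate within $b'$, so $e$ begins with $b'$. Hence the link is live.

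Finally, in each $\pi_s$ replace by \rl{stop} those links which are not live in $\pi_s$. This is a computable derivation with linking $L^\circ$.
\end{proof}

\section{Running Terms}

We extend combinator terms by \emph{leaves} $a$ and by binders:
\[
M::=c\mid a\mid MN\mid\bang y.M.
\]
Here $c$ is a constant, and $\bang M$ is the case of a \emph{box} $\bang y.M$ in which $y$ does not occur. A term with free tag variables stands for its ground instances. We regard a box as having one child $M\{u/y\}$ for each $u\in T$. A token carrying a move travels over this tree as follows.
\begin{itemize}
\item Entering $MN$ with $t$, it enters $M$ with $rt$. Leaving $M$ with $rt$, it leaves $MN$ with $t$. Leaving $M$ with $lt$, it enters $N$ with $t$. Leaving $N$ with $t$, it enters $M$ with $lt$.
\item Entering $\bang y.M$ with $[u]t$, it enters $M\{u/y\}$ with $t$, and conversely on leaving.
\item Entering a constant $c$ with $t$, it leaves with $c(t)$.
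\item Entering a leaf $a$ with $t$, it ends with the \emph{external} move $at$. Conversely, the external move $at$ starts a token leaving that leaf with $t$.
\end{itemize}
In all other cases the token is lost. A \emph{run} is a finite path which starts and ends at the root or at a leaf. Its \emph{cost} is the number of its visits to constants.

Let $\den M$ be the relation between the endpoints of runs, on the disjoint union of root moves and external moves. It is determined compositionally, and for terms without leaves it is the denotation. A pair of external moves related by a subterm is also related by the whole term. Call $M$ \emph{passive} if no run joins two leaves.

\begin{lemma}\label{lem:red}
Let $V$ be passive. Each of the following reductions, made at any position, preserves $\den{\cdot}$. It increases the cost of no run, and lowers the cost of every run which visits the displayed constant.
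\begin{gather*}
\II M\to M,\qquad\BB MNP\to M(NP),\qquad\CC MNP\to MPN,\qquad\KK MV\to M,\\
\FF(\bang y.M)(\bang y.N)\to\bang y.MN,\qquad\DD(\bang y.V)\to V\{\eps/y\},\\
\delta(\bang y.V)\to\bang y.\bang z.V\{p(y,z)/y\},\qquad
\WW M(\bang y.V)\to M(\bang y.V\{ly/y\})(\bang y.V\{ry/y\}).
\end{gather*}
\end{lemma}
\begin{proof}
On both sides, tokens are passed in the same way between the root and the instances of $M,N,P,V$. This happens through a link of the constant on the left, and directly on the right. For $\WW$, say, a token leaving $M$ with $l[u]t$ reaches $\WW$ as $ll[u]t$, returns as $rl[lu]t$, and enters $V\{lu/y\}$ with $t$. The instances of $V$ which disappear are never entered at their root, and tokens leaving their root are lost. By passivity, no run visits them.
\end{proof}

Let $\den{b,M}$ be $\den M$ with each root move $t$ read as the external move $bt$.

\begin{lemma}\label{lem:peel}
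The following hold, and corresponding runs have equal cost.
\begin{enumerate}
\item[\textup{(i)}] $\den{b,a}$ is the link $a\lr b$.
\item[\textup{(ii)}] $\den{b,\bang y.M}$ is the union of the instances of $\den{b[y],M}$.
\item[\textup{(iii)}] $\den{aN}=\den{ar}\cup\den{al,N}$.
\item[\textup{(iv)}] If $M$ is a constant applied to fewer arguments than its arity, then $\den{b,M}=\den{br,M(bl)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
These follow directly from the token rules. For (iv), note that every side of a constant of arity $n$ begins with $r^n$ or with $r^jl$ for some $j<n$. So only moves beginning with $l$ or $r$ occur at the root of $M$ in a run.
\end{proof}

\section{From Derivations to Terms}

We use affine bracket abstraction, for a variable $x$ occurring at most once and outside boxes. Put $\lambda^*x.x=\II$, and $\lambda^*x.M=\KK M$ if $x$ is not in $M$. Otherwise $\lambda^*x.MN$ is $\CC(\lambda^*x.M)N$ or $\BB M(\lambda^*x.N)$, according to where $x$ occurs. By Lemma~\ref{lem:red}, $(\lambda^*x.M)N$ reduces to $M\{N/x\}$ if $x$ occurs in $M$ or $N$ is passive. Put
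\[
\Omega=\DD\II,\qquad U_k=\lambda^*z_1\dots z_k\,w.\,wz_1\cdots z_k.
\]
Note that $\den\Omega=\varnothing$.

To each subtree $\pi$ of a finite derivation we assign a closed term $h_\pi$. For \rl{stop} it is $\Omega$. For the other rules it is the term in the table, abstracted over one variable for each hypothesis of the conclusion. The variables $\vec x,\vec x'$ stand for $\Gamma,\Delta$, and $x$ or $x_1,\dots,x_k$ for the displayed hypotheses. The terms $h,h'$ belong to the premises.
\[
\begin{array}{ll@{\qquad}ll}
\rl{link}&x&\rl{der}&h\vec x(\DD x)\\
\rl{weak}&h\vec x&\rl{dig}&h\vec x(\delta x)\\
\rl{abs}&\BB(h\vec x)\II&\rl{con}&\WW(h\vec x)x\\
\rl{app}&h'\vec x'(x(h\vec x))&\rl{promise}&h'\vec x'(h\vec x)\\
\rl{box}&\FF(\cdots(\FF\,\bang h\,x_1)\cdots)x_k&\rl{keep}&\FF(\cdots(\FF\,\bang U_k\,x_1)\cdots)x_k\\
\rl{open}&h\vec x(\FF\,\bang\II\,x)&\rl{collect}&x(h\vec x)
\end{array}
\]

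\begin{lemma}\label{lem:finite}
The linking of a finite derivation $\pi$ is $\den{h_\pi}$.
\end{lemma}
\begin{proof}
Give each hypothesis a \emph{value}. Put $\val(a)=a$ and $\val(\bang y.A)=\bang y.\val(A)$. If $X$ is kept with hypotheses $\bang y.A_1,\dots,\bang y.A_k$, put
\[
\val(X[u])=U_k\,\val(A_1\{u/y\})\cdots\val(A_k\{u/y\}),
\]
and otherwise put $\val(X[u])=\Omega$. The recursion is well founded because names do not depend on one another cyclically. Values are passive. Indeed, a run between two leaves of $U_k\vec V$ would be a run of $U_k\vec V\Omega$, which reduces to $\Omega\vec V$, and this has no such run if the $\vec V$ are passive.

For a subtree $\rho$ with conclusion $A_1,\dots,A_n\vdash\gamma$, let $P_\rho=h_\rho\,\val(A_1)\cdots\val(A_n)$, and let $L_\rho$ be the union of its links. We claim that, for each ground instance of the variables introduced below $\rho$,
\[
\den{b,P_\rho}=L_\rho\ \text{ if }\gamma=b,\qquad
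\den{P_\rho}=\den{\bang y.\val(X[y])}\cup L_\rho\ \text{ if }\gamma=X.
\]
The proof is by induction on $\rho$.

For \rl{stop} both sides are empty, since a name whose branch ends in \rl{stop} is not kept. In the other cases $P_\rho$ reduces to the term in the table, with values substituted. The cases \rl{link}, \rl{abs} and \rl{app} are then parts (i), (iv) and (iii) of Lemma~\ref{lem:peel}. For \rl{box}, the term reduces to $\bang y.h\,\val(A_1)\cdots\val(A_k)$, and part (ii) applies. For \rl{keep}, it reduces to $\bang y.\val(X[y])$. For \rl{weak}, \rl{der}, \rl{dig}, \rl{con} and \rl{collect}, it reduces to the term for the premise. For \rl{open}, use $\den{\FF\,\bang\II\,a}=\den{\bang y.a[y]}$. For \rl{promise}, the argument passed to $h'$ differs from the value of $\bang y.X[y]$ only by the links of the left premise. These are pairs of external moves, and so are simply added to the result.

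At the root, the claim is the lemma.
\end{proof}

\begin{lemma}\label{lem:rec}
Suppose that a closed term $R_n$ and numbers $n',n''$ are computable from $n$. Then the least solution of the equations $g_n=\den{R_n}\cdot\bang g_{n'}\cdot\bang g_{n''}$ consists of denotations.
\end{lemma}
\begin{proof}
Application and replication are representable in the standard combinatory algebra, since
\[
f\cdot g=(\lambda^*xx'.\DD x(\DD x'))\cdot_s f\cdot_s g,\qquad\bang f=\II\cdot_s f.
\]
Recursion on the codes of terms, as in Kleene's enumerator \cite[\S8.1]{Bar}, therefore gives a denotation $e$ with $e\cdot_s\bar n=\den{R_n}$. By functional completeness there is a closed term $\Phi$ such that, for all $\phi\in\mathcal P$,
\[
\Phi\cdot_s\phi\cdot_s\bar n=\den{R_n}\cdot_s(\phi\cdot_s\overline{n'})\cdot_s(\phi\cdot_s\overline{n''}).
\]
Let $\phi_0=\varnothing$ and $\phi_{k+1}=\Phi\cdot_s\phi_k$. The least solution is $g_n=(\bigcup_k\phi_k)\cdot_s\bar n$, so it suffices to define this union by a term.

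Put $\omega=\WW(\lambda^*xx'.\Phi(\FF x(\delta x')))$ and $Y=\omega\,\bang\omega$. Then $Y$ reduces to $\Phi\,\bang Y$, so $\den Y$ contains every $\phi_k$. Every run of $Y$ visits the leading $\WW$, and hence corresponds to a run of $\Phi\,\bang Y$ of lower cost. By induction, the runs of $Y$ of cost less than $k$ give pairs in $\phi_k$. So $\den Y=\bigcup_k\phi_k$.
\end{proof}

\begin{proposition}\label{prop:sound}
The linking of a computable derivation is a denotation.
\end{proposition}
\begin{proof}
By abstracting over the premises, each row of the table can be written as $R\,\bang h\,\bang h'$, where the closed term $R$ depends only on the instance of the rule. Take an unknown $g_{\nu,s}$ for each node $\nu$ of $\pi_s$. If $\nu$ is a \rl{stop} leaf of $\pi_s$, impose $g_{\nu,s}=g_{\nu,s+1}$. Otherwise impose the equation for its rule, using the unknowns for its premises in $\pi_s$. With dummy arguments where necessary, this system has the form of Lemma~\ref{lem:rec}.

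Consider the union, over $s'\geq s$, of the denotations $\den{h_\rho}$, where $\rho$ is the subtree of $\pi_{s'}$ at $\nu$. These unions solve the system, by continuity. They are contained in every solution, by induction on $s'-s$ and on $\rho$. So the least solution at the root is $\bigcup_s\den{h_{\pi_s}}$, which is the linking by Lemma~\ref{lem:finite}.
\end{proof}

\section{From Terms to Derivations}

\begin{proposition}\label{prop:complete}
From a closed term with denotation $f$ one can find a computable derivation whose linking $L$ satisfies $f^\circ\subseteq L\subseteq f$.
\end{proposition}

We evaluate the term, and record the evaluation as a derivation.

\subsection{States}

Add to the terms \emph{virtual leaves} $X[u]$ and \emph{marked terms} $\lceil M\rceil_{X[u]}$. We now call the leaves $a$ \emph{real}. Tokens pass through marks unchanged. Each term has a list of hypotheses:
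\begin{gather*}
\hyp(c)=\varnothing,\qquad\hyp(a)=a,\qquad\hyp(X[u])=\hyp(\lceil M\rceil_{X[u]})=X[u],\\
\hyp(MN)=\hyp(M),\hyp(N),\qquad\hyp(\bang y.M)=(\bang y.A\mid A\in\hyp(M)).
\end{gather*}

A \emph{task} is a pair $(\gamma,M)$. A \emph{state} is a finite derivation with a task $(\gamma,M)$ at each \rl{stop} leaf, that leaf being $\hyp(M)\vdash\gamma$. We regard each axiom $a\vdash b$ as a \emph{finished} task $(b,a)$. For the purposes of the proof, a state also has a set of \emph{discarded} terms, which are never evaluated. The initial state has the single task $(o,M_0)$, where $M_0$ is the given term.

A task stands for all ground instances of the variables introduced below it. A name is understood to be indexed by the variables introduced below its promise, so that different instances of a task create different names.

The runs of a state start and end at real leaves, or at the roots of tasks $(b,M)$, where $t$ is read as $bt$. A token entering $X[u]$ with $t$ enters the task with goal $X$ with $[u]t$. A token leaving that task with $[u]t$ emerges from the leaf $X[u]$, if there is one. A token leaving the root of a discarded term is lost.

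\subsection{Steps}

Write an unfinished task as $(\gamma,M)$ with $M=HN_1\cdots N_n$, where the \emph{head} $H$ is not an application. Each step below extends the derivation by the rules named.
\begin{enumerate}
\item If $H$ is $\II$, $\BB$, $\CC$ or $\KK$, with enough arguments, contract the head redex. For $\KK$, discard the erased argument and use \rl{weak}.
\item If $H$ is $\DD$, $\delta$, $\WW$ or $\FF$, with enough arguments, replace the head redex as follows:
\[
\begin{array}{ll}
\DD Q\mapsto X[\eps],&\WW PQ\mapsto P(\bang y.X[ly])(\bang y.X[ry]),\\
\delta Q\mapsto\bang y.\bang z.X[p(y,z)],&\FF Q'Q\mapsto\bang y.X'[y]\,X[y].
\end{array}
\]
Create the task $(X,Q)$, and for $\FF$ also $(X',Q')$. Use \rl{promise}, followed where appropriate by \rl{der}, \rl{dig} or \rl{con}.
\item If $H$ is a constant with too few arguments and $\gamma=b$, pass to $(br,M(bl))$, by \rl{abs}.
\item If $H=a$ and $n>0$, replace $aN_1$ by $ar$ and create the task $(al,N_1)$, by \rl{app}.
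\item If $M=\bang y.N$ and $\gamma=b$, pass to $(b[y],N)$, by \rl{box}.
\item If $M=a$ and $\gamma=b$, finish the task, by \rl{link}.
\item If $M=\bang y.N$ and $\gamma=X$, delete the task, by \rl{keep}. Replace every virtual leaf $X[u]$ in the state by $\lceil N\{u/y\}\rceil_{X[u]}$, and discard the ground instances of $N$ not used in this way. If $M=a$ and $\gamma=X$, first replace $a$ by $\bang y.a[y]$, by \rl{open}, and then do the same.
\item If $H$ is marked, erase its mark, by \rl{collect}.
\end{enumerate}
Step 7 does not change the hypotheses of any other task. It also ensures that the hypotheses of a term marked $X[u]$ are those which \rl{collect} supplies, so step 8 is legitimate.

We proceed in rounds, performing in each round one step on every task to which a step applies. This gives a computable derivation. Let $L$ be its linking.

\begin{lemma}\label{lem:inv}
Every state reached has the following properties, where all ground instances of tasks and discarded terms are included.
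\begin{enumerate}
\item[\textup{(a)}] A task contains a virtual leaf $X[u]$ only if a task to its left has goal $X$.
\item[\textup{(b)}] Among the real leaves and the goals which are addresses, none is a prefix of another. The virtual leaves are distinct.
\item[\textup{(c)}] The runs relate exactly the pairs of $f$.
\end{enumerate}
No step increases the cost of a run. Steps 1 and 2 lower the cost of each run which visits the head constant.
\end{lemma}
\begin{proof}
For (a), new tasks are placed immediately to the left of their creator, and step 7 moves virtual leaves only to the right. In particular, $N$ in step 7 contains no leaf $X[u]$.

For (b), a step either moves ground leaves, or replaces a leaf or goal by incomparable extensions of it, or creates distinct leaves with a new name. In step 7, each ground instance of $N$ is moved to at most one place, because the virtual leaves are distinct.

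For (c), steps 1 and 2 route tokens as the links of the constant do, exactly as in Lemma~\ref{lem:red}. Passivity is not needed, because erased terms are retained among the discarded ones. Steps 3--6 are covered by Lemma~\ref{lem:peel}. In step 7, tokens pass between the task and its virtual leaves only with moves $[u]t$. So $a$ may be replaced by $\bang y.a[y]$, and each instance of $N$ may be put in place of the leaf with which it communicates. Tokens leaving the other instances were lost already. Step 8 changes no run.
\end{proof}

\subsection{Every live entry is reached}

By (c), $L\subseteq f$. To prove $f^\circ\subseteq L$ we argue by induction along a play. So suppose that $f(t)$ is defined, and that every negative prefix of $t$ is a prefix of a move in the domain of $L$. Assume, for a contradiction, that $t$ is not in that domain.

Consider states late enough that all these prefixes occur in finished links. The run from $t$ cannot start at a real leaf of an unfinished task or of a discarded term. Such a leaf would be a negative prefix of $t$, and hence of a move in a finished link, contrary to (b). So it starts at the root of an unfinished task.

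Call the initial part of this run, up to its first visit to a constant or a real leaf, the \emph{descent}. The \emph{weight} of the descent is the number of its nodes, with virtual leaves counted twice.

From some stage on, the cost of the run is constant. After this, steps 1 and 2 are never applied to a task entered by the descent, since the descent would end at the head constant. Nor is step 3, since at most three such steps are followed by step 1 or 2. Step 6 on such a task would put $t$ in the domain of $L$. Every other step on such a task lowers the weight. Steps 4, 5 and 8 remove an application, a box or a mark, while step 7 removes a virtual leaf at the price of one mark. Steps on the remaining tasks leave the weight unchanged.

However, some step always applies to a task entered by the descent. Start at its first task, and pass to the task with goal $X$ whenever the head is a virtual leaf $X[u]$. By (a), we arrive at a task whose head is not a virtual leaf. If no step applies to it, there are two possibilities.
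\begin{itemize}
\item The head is a box with an argument. Then the token reaches the box with a move beginning with $r$, and is lost.
\item The goal is a name, and the head is a constant with $n$ arguments, fewer than its arity. Then the token reaches the constant with a move $r^n[u]t'$, and is lost.
\end{itemize}
Both are impossible, because the run exists. So the weight decreases infinitely often, which is absurd. This proves Proposition~\ref{prop:complete}, and with it Theorem~\ref{thm:main}. \hfill$\Box$

\section{Deciding Definability}

For finite descriptions, neither promises nor infinite derivations are needed.

\begin{theorem}\label{thm:finite}
A finitely describable involution $g$ is the live part of a denotation if and only if it is the linking of a finite derivation without promises in which every link is live. The derivation can be chosen with a number of rules linear in the size of the description, and the property is decidable. In particular, it is decidable whether a connected, finitely described involution is a denotation.
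\end{theorem}
\begin{proof}
Sufficiency follows from Propositions~\ref{prop:prune} and~\ref{prop:sound}. For necessity, Theorem~\ref{thm:main} makes $g$ the linking of a computable derivation, and all its links are live because $g$ is connected.

Let $s\lr s'$ be a rule describing $g$. Form $s_0$ and $s_1$ by substituting $\eps$, respectively $l\eps$, for all the variables of $s$. These moves never have $l$ and $r$ at the same position, so by Lemma~\ref{lem:sep} they lie in the same side $e$. The linear term $ex$ matches both, and therefore matches $s$. Thus each rule is an instance of a single link. It follows that there are finitely many links, whose total size is at most that of the description. They all appear at some finite stage, and we remove the promises by Lemma~\ref{lem:elim}.

Observe that a subtree which contains a link contains one whose positive side begins with the goal of the subtree. Indeed, take the link in it which is first found live. Its positive side either begins with that goal, or begins with $al$ for an \rl{app} rule in the subtree. In the second case, an earlier live link has a side beginning with $a$. That link lies above the same \rl{app} rule, which is a contradiction.

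Now replace each subtree without links by \rl{stop}. Weaken away each hypothesis whose stem is not a prefix of the code of a side, as soon as it appears, and delete the rules acting on it and on its descendants. No link is lost, since by the observation a deleted \rl{app} has no link above its left premise. Again by the observation, the remaining rules other than \rl{weak} and \rl{stop} act on distinct prefixes of the codes of sides. Each creates at most two hypotheses or goals. This gives the linear bound.

It remains to examine finitely many derivations. For each, check that its links are live, that every rule of $g$ is an instance of a link, and that the two domains coincide. The last test is effective, since both domains are regular tree languages.
\end{proof}

For example, the connected involution $l[y][z]\lr r[z][y]$ is not a denotation, because it reverses the order of the variables.

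One might hope that a computable connected involution is a denotation whenever its finite portions pass this test. That fails even for links without brackets. A term must sometimes commit a variable to one argument before it knows where the variable will be used.

\begin{theorem}\label{thm:sigma}
The set of biorthogonal automata which compute a denotation is $\Sigma^0_3$-complete. Hardness holds already for connected involutions which are computable increasing unions of finitely describable denotations.
\end{theorem}
\begin{proof}
Equality of two recursively enumerable relations is $\Pi^0_2$, so the set is $\Sigma^0_3$.

For hardness, define addresses by
\[
b_0=o,\qquad a_n=b_nl,\qquad d_n=b_nrl,\qquad b_{n+1}=d_nrrl.
\]
Given a computable partial function $\psi:\mathbb N\rightharpoonup\{0,1\}$, let $f_\psi$ consist of the links
\[
d_nrrr\lr b_nrr\quad(n\in\mathbb N),\qquad a_n\lr d_nr^{\psi(n)}l\quad(n\in\mathrm{dom}\,\psi).
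\]
This is a computable connected involution. We claim that it is a denotation if and only if $\psi$ has a total computable extension $\chi$.

Given $\chi$, which we may take to have values in $\{0,1\}$, build a derivation as follows. At the goal $b_n$, use \rl{abs} twice. Then use \rl{app} on $d_n$, $d_nr$ and $d_nrr$, passing $a_n$ to the premise with goal $d_nr^{\chi(n)}l$. Link $d_nrrr$ to $b_nrr$, and continue at $b_{n+1}$. Link $a_n$ if and when $\psi(n)$ converges. The same construction shows that each finite stage of the enumeration of $f_\psi$ is the linking of a finite derivation, and so is a denotation.

Conversely, suppose $f_\psi$ is a denotation. By Theorem~\ref{thm:main} it is the linking of a computable derivation. The links of that derivation are exactly those listed, as one sees by considering the moves $e\eps$ for the listed sides $e$. An address without brackets is introduced at most once, by the rule acting on its immediate prefix, and is never passed through \rl{keep}. So there is exactly one \rl{app} rule on $d_n$, we can find it by search, and $a_n$ is introduced below it. Put $\chi(n)=0$ if $a_n$ is a hypothesis of its left premise, and $\chi(n)=1$ otherwise. The goal $d_nl$ occurs only on the left of this rule, and $d_nrl$ only on its right. Hence $\chi$ extends $\psi$, which proves the claim.

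We finish with a standard diagonalization. Given a recursively enumerable set $Z$, define $\psi$ on coded pairs $(n,k)$. Wait until $n$ enters $Z$, say at stage $s$. Output 1 if $\varphi_k(n,k)$ converges to 0 within $s$ steps, and output 0 otherwise. If $Z$ is computable, so is the domain of $\psi$, and $\psi$ has a total computable extension. If $\varphi_k$ is a total extension of $\psi$, then $n$ can enter $Z$ only before $\varphi_k(n,k)$ converges, so $Z$ is computable.

The indices of computable sets form a $\Sigma^0_3$-complete set \cite[Chapter IV]{Soa}. By Theorem~\ref{thm:auto}, an automaton for $f_\psi$ can be found effectively from an index of $Z$.
\end{proof}

Thus definability is not $\Pi^0_3$, and in particular it is not expressed by any condition of the form ``every finite portion passes an effective test''. The two classes in Abramsky's question are very different: an automaton computing an involution always gives an element of $\mathcal S$, whereas recognizing a denotation is as hard as its definition allows.

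Our characterization does not extend unchanged to dead entries. In the denotation (\ref{eq:dead}), the sides $l[\eps]r$ and $l[y]l$ are not separated, because one copy of a box is in use while all its copies retain a link. This leaves the following.

\begin{quotation}
\noindent\textbf{Open Question}: Which sets of dead entries can accompany a given live part? In particular, is definability decidable for finitely described involutions which are not connected?
\end{quotation}

\end{document}
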